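\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\pt}{\partial}
\newcommand{\ol}[1]{{\overline{#1}}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\DeclareMathOperator{\tr}{tr}
\newtheorem*{Maintheorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Positivity of $K_{\cX/S}$ by a change of coordinates]{Positivity of
relative canonical bundles by a change of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Schumacher, the fiberwise K\"ahler-Einstein metrics of an
effectively parameterized family of canonically polarized manifolds give
the relative canonical bundle strictly positive curvature. We present a
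short proof. After a shear of the fiber coordinates, the elliptic equation
behind the theorem is just the K\"ahler-Einstein equation, differentiated
twice at one point. No covariant derivatives, curvature tensors or
harmonic forms are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f:\cX\to S$ be a holomorphic family of compact, connected complex
manifolds with ample canonical bundles. By the theorem of Aubin and Yau
\cite{aub,yau}, each fiber has exactly one K\"ahler form $\omega$ with
$\mathrm{Ric}(\omega)=-\omega$. The corresponding volume forms make up a
hermitian metric on $\cK_{\cX/S}$. Its curvature is positive along the
fibers, and the question is its sign in the other directions. We give a
simpler proof of Schumacher's answer \cite{sch1,sch2}.

\begin{Maintheorem*}
Suppose that the family is nowhere infinitesimally trivial, i.e.\ that its
Kodaira-Spencer map is injective at every point of $S$. Then the curvature
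of the induced metric on $\cK_{\cX/S}$ is strictly positive on all of
$\cX$.
\end{Maintheorem*}

The base may be singular and non-reduced. We also obtain semi-positivity
for arbitrary families, and we determine the null directions.

The plan of the proof is Schumacher's. A tangent vector $\pt/\pt s$ of the
base has a horizontal lift $v$ along the fiber. One has to show that its
square length $\varphi$ with respect to the curvature form is positive,
and this follows by the minimum principle from the equation
$$
\varphi-\Delta\varphi=|\ol\pt v|^2 ,
$$
which has precursors in the work of Wolpert \cite{wo} and Siu \cite{siu}.
The main work lies in deriving this equation. Schumacher first proves that
$\ol\pt v$ is harmonic and then computes $\Delta\varphi$ by commuting
covariant derivatives. P\u aun \cite[Section 3.2]{pa}, who treats twisted
metrics, takes geodesic coordinates on the fiber and expands
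$\Delta\varphi$ term by term. Curvature terms appear and cancel against
derivatives of the Einstein equation. His computation is the one quoted in
the recent paper \cite[Section 2.2]{lpwz}. Berman \cite{be} proved a
parabolic version, and Wan and Wang \cite{ww} discuss the identity for
general relative K\"ahler forms. Semi-positivity can also be reached
through Bergman kernels, as in Tsuji \cite{ts} and, for big classes, in
\cite{lpwz}, with much deeper tools.

Our observation is that nothing has to cancel if one normalizes the
coordinates \emph{across} the fibers instead of along them. A substitution
$z\mapsto z-s\,b(z)$ with $b$ affine leaves the coordinates on the fiber
$s=0$ unchanged. It can be chosen so that, at a given point, $v=\pt_s$ and
the fiber metric has vanishing $s$-derivative. The equation for $\varphi$
is then read off from $\pt_s\pt_{\ol s}$ of the Monge-Amp\`ere equation.
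The device is a relative of K\"ahler normal coordinates, and choosing the
first derivatives of a test vector field optimally is familiar from
Andrews' maximum principle for tensors \cite[Theorem 3.2]{an}. It does not
seem to have been applied to the present theorem.

Strict positivity was derived from real analyticity in \cite{sch1}, and
from heat kernel estimates, with an explicit bound, in \cite{sch2}. Both
papers note that the strong minimum principle suffices, the second
crediting Berndtsson. We follow this remark and include Hopf's barrier
argument \cite{ho}. So the only analytic input is what is needed to state
the theorem: the K\"ahler-Einstein metrics exist, are unique, and depend
smoothly on the parameter.

\section{Positivity of $K_{\cX/S}$}\label{se:pos}

In this section $S$ is a manifold. We call holomorphic coordinates
$(z,s)=(z^1,\dots,z^n,s)$ on $\cX$ \emph{fibered} if $f(z,s)=s$. Let
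$g_{\alpha\ol\beta}(z,s)$ be the coefficients of the K\"ahler-Einstein
metrics. They are smooth in $(z,s)$ by the implicit function theorem. Put
$\psi=\log\det(g_{\alpha\ol\beta})$. The metric on $\cK_{\cX/S}$ is given
locally by $e^{-\psi}$, and its curvature is the global form
$$
\omega_\cX=\ddb\psi .
$$
We write $\langle\cdot,\cdot\rangle$ for the associated hermitian form on
the holomorphic tangent bundle $T\cX$. Subscripts on $\psi$ denote partial
derivatives. The Einstein condition says that
$g_{\alpha\ol\beta}=\psi_{\alpha\ol\beta}$. Hence
$\langle\cdot,\cdot\rangle$ is positive definite on the fibers, and
\begin{equation}\label{eq:ke}
\psi=\log\det(\psi_{\alpha\ol\beta})
\qquad\text{in every fibered coordinate system.}
\end{equation}

Fix a point $0\in S$ with fiber $X$, and let $\rho:T_0S\to H^1(X,TX)$ be
the Kodaira-Spencer map. By definition, $\rho(\xi)$ is the Dolbeault class
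of $\ol\pt v$, where $v$ is any smooth section of $T\cX|_X$ that lifts
$\xi$. The following statement contains the Main Theorem.

\begin{theorem}\label{th:main}
Let $\eta$ be a non-zero tangent vector of $\cX$ at a point of $X$. Then
$\langle\eta,\eta\rangle\geq0$. Equality is possible only if $f_*\eta$ is
a non-zero element of $\ker\rho$.
\end{theorem}

Vectors tangent to $X$ have positive length. For any other $\eta$ we
restrict the family to a disk through $0$ tangent to $f_*\eta$, which does
not change $\langle\eta,\eta\rangle$. So we may assume that $S\subset\C$
and $f_*\eta=\pt/\pt s$.

Since $\langle\cdot,\cdot\rangle$ is definite on $TX$, there is a unique
lift $v$ of $\pt/\pt s$ along $X$ that is orthogonal to $TX$. We set
$$
\varphi=\langle v,v\rangle,\qquad A=\ol\pt v .
$$
These are globally defined on $X$, and $A$ represents $\rho(\pt/\pt s)$.
In fibered coordinates $v=\pt_s+a$ with $a=a^\alpha(z)\,\pt_\alpha$, and
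$A$ has the coefficients $A^\alpha_{\ol\beta}=\pt_{\ol\beta}a^\alpha$. As
$\pt_s=v-a$ is an orthogonal decomposition, we have on $X$
\begin{equation}\label{eq:orth}
\psi_{s\ol\beta}=-a^\alpha g_{\alpha\ol\beta},\qquad
\psi_{s\ol s}=\varphi+|a|^2 .
\end{equation}
Here and below, norms and the Laplacian
$\Delta=g^{\ol\beta\alpha}\pt_\alpha\pt_{\ol\beta}$ refer to the
K\"ahler-Einstein metric of $X$.

Unlike $v$, the field $a$ depends on the coordinates. We use this freedom
to remove the holomorphic part of its first-order Taylor polynomial.

\begin{lemma}\label{le:shear}
Every point $p\in X$ is the center of fibered coordinates in which
$$
g_{\alpha\ol\beta}(p)=\delta_{\alpha\beta},\qquad
a^\alpha(p)=0,\qquad \pt_\gamma a^\alpha(p)=0 .
$$
\end{lemma}

\begin{proof}
Start with fibered coordinates $(z,s)$ centered at $p$ that satisfy the
first condition, and put
$$
b^\alpha(z)=a^\alpha(p)+\pt_\gamma a^\alpha(p)\,z^\gamma,\qquad
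w^\alpha=z^\alpha-s\,b^\alpha(z).
$$
Then $(w,s)$ are fibered coordinates near $p$ with $w=z$ on $X$. The new
coefficients of $v$ on $X$ are $v(w^\alpha)=a^\alpha-b^\alpha$.
\end{proof}

\begin{proposition}\label{pr:ell}
The equation $\varphi-\Delta\varphi=|A|^2$ holds on $X$.
\end{proposition}

\begin{proof}
Fix $p\in X$ and take the coordinates of Lemma~\ref{le:shear}. Then
$a^\alpha=A^\alpha_{\ol\beta}(p)\,\ol z^\beta+O(|z|^2)$, so the second
formula in \eqref{eq:orth} becomes
$$
\psi_{s\ol s}=\varphi+\sum_\alpha
\big|A^\alpha_{\ol\beta}(p)\,\ol z^\beta\big|^2+O(|z|^3).
$$
Therefore
\begin{equation}\label{eq:atp}
\psi_{s\ol s}=\varphi\quad\text{and}\quad
\Delta\psi_{s\ol s}=\Delta\varphi+|A|^2\qquad\text{at }p .
\end{equation}
Let $G$ be the matrix $(\psi_{\alpha\ol\beta})$. Applying
$\pt_s\pt_{\ol s}$ to \eqref{eq:ke} gives
\begin{equation}\label{eq:diff}
\psi_{s\ol s}=\pt_s\pt_{\ol s}\log\det G
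=\Delta\psi_{s\ol s}-\tr\big(G^{-1}G_s\,G^{-1}G_{\ol s}\big).
\end{equation}
By the first formula in \eqref{eq:orth}, the entries of $G_s$ are
$\pt_\gamma\psi_{s\ol\beta}=-\pt_\gamma(a^\alpha g_{\alpha\ol\beta})$,
and these vanish at $p$. So $\psi_{s\ol s}=\Delta\psi_{s\ol s}$ at $p$,
which by \eqref{eq:atp} is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $x$ be the base point of $\eta$. The vector $\eta-v(x)$ is tangent to
$X$, so that
$$
\langle\eta,\eta\rangle=\varphi(x)+|\eta-v(x)|^2\geq\varphi(x).
$$
Proposition~\ref{pr:ell} gives $\Delta\varphi\leq\varphi$. By the minimum
principle below, either $\varphi>0$ everywhere or $\varphi\equiv0$. In the
second case Proposition~\ref{pr:ell} shows that $A=0$, and thus
$\rho(\pt/\pt s)=0$.
\end{proof}

For completeness we prove the case of Hopf's minimum principle that was
just used.

\begin{proposition}\label{pr:hopf}
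Let $\varphi$ be a smooth real function with $\Delta\varphi\leq\varphi$ on
a compact, connected K\"ahler manifold. Then $\varphi>0$ everywhere or
$\varphi\equiv0$.
\end{proposition}

\begin{proof}
At a minimum we have $\varphi\geq\Delta\varphi\geq0$, so $\varphi\geq0$
everywhere. It remains to show that the open set $\{\varphi>0\}$ is
closed. Any point of its closure lies in the interior of a coordinate ball
$\{|z|\leq1\}$ at whose center $\varphi$ is positive. Choose $0<r<1$ with
$\varphi>0$ on $\{|z|\leq r\}$, and put $h=e^{-k|z|^2}-e^{-k}$. For large
$k$ we have, on the shell $r\leq|z|\leq1$,
$$
\Delta h=e^{-k|z|^2}\big(k^2g^{\ol\beta\alpha}\,\ol z^\alpha z^\beta
-k\,\Delta|z|^2\big)\geq e^{-k|z|^2}\geq h .
$$
For small $\varepsilon>0$ the function $u=\varphi-\varepsilon h$ is
non-negative on both boundary spheres of the shell. Since $\Delta u\leq u$
there and in between, $u$ has no negative minimum on the shell. Hence
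$\varphi\geq\varepsilon h>0$ for $r\leq|z|<1$.
\end{proof}

\section{Singular base spaces}\label{se:sing}

Now let $S$ be any complex space and $f$ a proper, smooth map, so that
$\cX$ is covered by fibered charts $U\times S$ with $U\subset\C^n$ open,
after shrinking $S$. Embed $S$ near $0$ into a ball $W\subset\C^N$, where
$N$ is the dimension of the Zariski tangent space $T_0S$. Then all
functions in the ideal $\cI$ of $S$ vanish to second order at $0$.

A smooth function on $U\times S$ is a smooth function on $U\times W$,
taken modulo the ideal $\cJ$ generated by $\cI$ and $\ol\cI$. As in
\cite{sch1}, the statement of the theorem rests on the smooth dependence
of the K\"ahler-Einstein metrics in this sense \cite{fs}: the weights
$\psi$ of the metric on $\cK_{\cX/S}$ are represented by smooth real
functions on $U\times W$ that satisfy \eqref{eq:ke} modulo $\cJ$.

Let $s$ be any linear coordinate on $\C^N$. For $F\in\cI$ and smooth $u$,
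the functions
$$
Fu,\qquad \pt_s(Fu),\qquad \pt_{\ol s}(Fu),\qquad
\pt_s\pt_{\ol s}(Fu)=F_s\,u_{\ol s}+F\,u_{s\ol s}
$$
vanish identically on $U\times\{0\}$. The same holds with $\ol F$ in place
of $F$. This has two consequences. First, the Levi form of $\psi$ is a
well-defined hermitian form $\langle\cdot,\cdot\rangle$ on the Zariski
tangent spaces $\C^n\oplus T_0S$ of $\cX$ along $X$. Second, we may apply
$\pt_s\pt_{\ol s}$ to \eqref{eq:ke} along $X$, so \eqref{eq:diff} holds on
$X$.

Given $\eta$ with $f_*\eta\neq0$, choose the linear coordinates so that
$f_*\eta=\pt/\pt s$. The substitution in Lemma~\ref{le:shear} is a change
of fibered charts over $S$, and apart from \eqref{eq:diff} the arguments
of Section~\ref{se:pos} take place on the manifold $X$. They therefore
prove Theorem~\ref{th:main} for Zariski tangent vectors. If $\rho$ is
injective, the representatives $\psi$ are strictly plurisubharmonic near
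$U\times\{0\}$. This is the Main Theorem over an arbitrary base.

\section{Further applications}

\subsection{The null directions}
Formula \eqref{eq:diff} also shows that the hypothesis of the Main Theorem
cannot be weakened.

\begin{corollary}
At every point of $X$, the map $f_*$ is an isomorphism from the null space
of $\omega_\cX$ onto $\ker\rho$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main} only surjectivity is left to prove. If
$\rho(\pt/\pt s)=0$, then $\pt/\pt s$ has a holomorphic lift $V$ along
$X$. Write $V=\pt_s+b^\alpha(z)\pt_\alpha$ locally. The substitution
$w=z-s\,b(z)$ gives fibered coordinates with $V=\pt_s$ on $X$. The trace
in \eqref{eq:diff} is non-negative, because $G_{\ol s}$ is the adjoint of
$G_s$. Hence the global function $u=\langle V,V\rangle$ satisfies
$u\leq\Delta u$. At a maximum this gives $u\leq0$, so $V$ is a null vector
everywhere.
\end{proof}

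\subsection{Twisted K\"ahler-Einstein metrics}
Let $\omega$ be any closed real $(1,1)$-form on a smooth total space that
is positive on the fibers. Define $v$, $\varphi$, $A$ and $G$ as above,
with $\psi$ a local potential of $\omega$, and let $\Theta=\ddb\log\det G$
be the curvature of the induced metric on $\cK_{\cX/S}$. The Einstein
condition entered the proof of Proposition~\ref{pr:ell} only through the
first equality in \eqref{eq:diff}. Since $v=\pt_s$ at $p$, the rest of
that proof shows that
$$
\langle v,v\rangle_\Theta=\Delta\varphi+|A|^2 .
$$
For $\Theta=\omega-\beta$ this is P\u aun's equation
$\varphi-\Delta\varphi=|A|^2+\langle v,v\rangle_\beta$ from \cite{pa}.

\end{document}
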